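\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\title{Deformation of Gabor systems via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"ochenig, Ortega-Cerd\`a and Romero proved that Gabor frames and Gabor
Riesz sequences with a window in the Feichtinger algebra survive Lipschitz
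deformations of the index set. We give a short Hilbert space proof of this
theorem in its full generality. Plancherel's theorem shows that lower frame
and Riesz bounds can be tested on vectors concentrated near one point of
phase space, and near one point a Lipschitz deformation is almost a
translation. No Wiener-type lemma and no weak limits of sets are needed. The
argument also shows that the optimal lower bounds converge.
\end{abstract}

\maketitle

\section{Introduction}

A frame remains a frame when its frame operator changes little in norm.
Many natural changes of a Gabor system are not of this kind: the slightest
dilation of phase space moves distant points arbitrarily far. Gabor frames
with a well-localized window are nevertheless stable under such changes. The
purpose of this note is to give an elementary proof of this fact.

For $z=(z_1,z_2)\in\rd\times\rd$ write
\[
\pi(z)g(t)=e^{2\pi i z_2\cdot t}g(t-z_1).
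\]
A non-zero window $g\in L^2(\rd)$ and a non-empty set $\Lambda\subseteq\rdd$
generate the Gabor system
$\cG(g,\Lambda)=(\pi(\lambda)g)_{\lambda\in\Lambda}$. It is a \emph{frame}
with bounds $0<A\le B<\infty$ if
\[
A\norm{f}^2\le\sum_{\lambda\in\Lambda}|\ip{f}{\pi(\lambda)g}|^2
\le B\norm{f}^2,\qquad f\in L^2(\rd),
\]
and a \emph{Riesz sequence} with these bounds if
\[
A\norm{c}^2\le\Big\|\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)g\Big\|^2
\le B\norm{c}^2,\qquad c\in\ell^2(\Lambda).
\]
The window will belong to the Feichtinger algebra $M^1(\rd)$, that is,
\[
\norm{g}_{M^1}:=\int_{\rdd}|\ip{g}{\pi(z)\varphi}|\,dz<\infty,
\qquad\text{where }\varphi(t)=2^{d/4}e^{-\pi|t|^2}.
\]
For such windows, stability with respect to $\Lambda$ was established in
three stages.

(a) \emph{Jitter.} Uniformly small displacements of the points of $\Lambda$
are handled by norm estimates; see \cite{FG,FS}.

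(b) \emph{Linear maps.} Feichtinger and Kaiblinger \cite{FK} showed that a
linear map close to the identity preserves the frame property when $\Lambda$
is a lattice. Ascensi, Feichtinger and Kaiblinger \cite{AFK} removed the
lattice assumption by means of pseudodifferential operators. More recent work
treats lattices through Heisenberg modules \cite{GLL}, proves that the frame
bounds are continuous under dilations \cite{GRS}, and, for smooth windows,
replaces dilations by a deformation of the representation \cite{EV}.

(c) \emph{Lipschitz deformations.} Gr\"ochenig, Ortega-Cerd\`a and Romero
\cite{GOR} found a nonlinear notion that contains (a) and (b). Given maps
$\tau_n:\Lambda\to\rdd$, $n\ge1$, put
\[
\delta_n(R):=\sup\big\{|(\tau_n\lambda-\tau_n\mu)-(\lambda-\mu)|:
\lambda,\mu\in\Lambda,\ |\lambda-\mu|\le R\big\}.
\]
Their conditions are the following.
\begin{itemize}
\item[(L1)] For every $R>0$, $\delta_n(R)\to0$ as $n\to\infty$.
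\item[(L2)] For every $R>0$ there are $R'>0$ and $n_0$ such that, for
$n\ge n_0$ and $\lambda,\mu\in\Lambda$, the inequality
$|\tau_n\lambda-\tau_n\mu|\le R$ implies $|\lambda-\mu|\le R'$.
\end{itemize}
They also require $\tau_n\lambda\to\lambda$, a normalization that we shall not
need. Their main result \cite[Theorems 7.1 and 7.2]{GOR} is the theorem that we
reprove.

\begin{theo}\label{th_main}
Let $g\in M^1(\rd)$, let $\Lambda\subseteq\rdd$, and let
$\tau_n:\Lambda\to\rdd$ satisfy \textup{(L1)} and \textup{(L2)}.
\begin{itemize}
\item[(a)] If $\cG(g,\Lambda)$ is a frame, then so is
$\cG(g,\tau_n(\Lambda))$ for all but finitely many $n$.
\item[(b)] If $\cG(g,\Lambda)$ is a Riesz sequence, then so is
$\cG(g,\tau_n(\Lambda))$ for all but finitely many $n$.
\end{itemize}
\end{theo}

For example, let $\tau_n$ be differentiable on $\rdd$ with
$\eps_n:=\sup_z\norm{D\tau_n(z)-\mathrm{Id}}\to0$. The mean value inequality
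gives $|(\tau_n\lambda-\tau_n\mu)-(\lambda-\mu)|\le\eps_n|\lambda-\mu|$. Hence
(L1) holds, and so does (L2) with $R'=2R$. This case is
\cite[Theorem 1.1]{GOR}, from which the non-uniform Balian--Low theorem
\cite[Corollary 1.2]{GOR} is derived.

The proof in \cite{GOR} first transfers lower bounds between $L^2$ and the
modulation spaces $M^1$ and $M^\infty$, using Wilson bases and an extension of
Sj\"ostrand's Wiener-type lemma \cite{Sj}. It then characterizes frames and
Riesz sequences by uniqueness properties of the weak limits of translates of
$\Lambda$, and finally identifies the weak limits of translates of the deformed
sets. The extensions to weighted Fock spaces \cite{GHOR} and to homogeneous
groups \cite{GRRV} follow the same plan, and we know of no other proof for
nonlinear deformations.

We bypass all three steps. Proposition~\ref{prop_loc} says that, up to a small
error, a lower frame bound can be tested on the time-frequency shifts of one
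finite-dimensional space, and a lower Riesz bound on sequences supported in
balls of one fixed radius. A single application of Plancherel's theorem gives
both statements. Each test involves, up to a small tail, boundedly many points
of $\Lambda$, and on these points $\tau_n$ is nearly a translation. The triangle
inequality then finishes the proof. The only result of time-frequency analysis
that we quote is Moyal's formula. As a by-product, the optimal lower bounds
converge (Remark~\ref{rem_bounds}), which sharpens the uniformity observed in
\cite[Remark 7.3]{GOR}.

The principle that lower bounds are local is not new. It underlies the IMS
formula for Schr\"odinger operators \cite[Chapter 3]{CFKS} and proofs of
spectral continuity for magnetic operators, such as \cite{Co}. The closest
statement is due to Lindner and Seidel \cite[Proposition 6]{LS} and concerns
band matrices. Their second proof, based on an idea of Chandler-Wilde,
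Chonchaiya and Lindner, averages over the translates of a cut-off, and
Proposition~\ref{prop_loc}(b) is a variant of their result. Related commutator
estimates appear in \cite{Sj} and in the appendix of \cite{GOR}, where they
serve to change the exponent $p$. For the localization of operator norms on
phase space, see Fulsche and Hagger \cite[Section 5]{FH}. Norm continuity of an
operator under phase-space shifts, which we use in place of off-diagonal decay,
is a basic notion in Werner's quantum harmonic analysis \cite{We}. Locality
principles for Gabor frames occur in Romero's frame surgery \cite{Ro}, and
finite-rank truncation of phase-space cut-offs is used by D\"orfler and Romero
\cite{DR}. What we add is a short argument that localizes analysis and synthesis
at once, and the observation that this suffices for Theorem~\ref{th_main}.

Section~\ref{sec_prel} fixes notation and proves two standard estimates.
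Section~\ref{sec_loc} contains the localization result, and
Section~\ref{sec_geo} the geometric consequences of (L1) and (L2). They are
combined in Section~\ref{sec_def}.

\section{Preliminaries}\label{sec_prel}

\subsection{Notation and families of points}
A norm without subscript is a Hilbert space norm or an operator norm. The
\emph{lower norm} of an operator $T$ is
\[
\nu(T):=\inf\{\norm{Tf}:\norm{f}=1\}.
\]
Integrals are over $\rdd$ unless indicated otherwise, and $B_R(z)$ is the closed
ball in $\rdd$.

Since $\tau_n$ need not be injective, we work with non-empty families
$\Gamma=(\gamma_k)_{k\in I}$ in $\rdd$ in which points may be repeated. A set
is a family indexed by itself. We call $\Gamma$ \emph{relatively separated} if
\[
\rel(\Gamma):=\sup_{z\in\rdd}\#\{k\in I:\gamma_k\in B_1(z)\}<\infty.
\]
In that case $I$ is countable, and for each $R$ the number of points in
$B_R(z)$ is bounded independently of $z$.

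\subsection{The short-time Fourier transform}
The operators $\pi(z)$ are unitary on $L^2(\rd)$ and strongly continuous in
$z$. With $[z,u]:=z_2\cdot u_1-z_1\cdot u_2$ we have
\begin{equation}\label{eq_comm}
\pi(z)\pi(u)=e^{-2\pi i z_1\cdot u_2}\pi(z+u)=e^{2\pi i[z,u]}\pi(u)\pi(z).
\end{equation}
Write $V_gf(z):=\ip{f}{\pi(z)g}$. Moyal's formula \cite[Section 3.2]{Gr} states
that
\begin{equation}\label{eq_moyal}
\int|V_hf(z)|^2\,dz=\norm{f}^2\norm{h}^2,\qquad f,h\in L^2(\rd).
\end{equation}
By polarization, $f=\int V_\varphi f(u)\,\pi(u)\varphi\,du$ in the weak sense.
By \eqref{eq_comm},
$V_\varphi(\pi(u)^*g)(z)=e^{2\pi i u_1\cdot z_2}V_\varphi g(z+u)$. Since
translations and modulations are strongly continuous on $L^1(\rdd)$, every
$g\in M^1(\rd)$ satisfies
\begin{equation}\label{eq_cont}
\norm{\pi(u)^*g-g}_{M^1}\longrightarrow0\qquad\text{as }u\to0.
\end{equation}

\subsection{Analysis and synthesis}
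The analysis operator of a family $\Gamma$ is
$C_{g,\Gamma}f:=(V_gf(\gamma_k))_{k\in I}$. When it is bounded from $L^2(\rd)$
to $\ell^2(I)$, its adjoint is $C_{g,\Gamma}^*c=\sum_kc_k\pi(\gamma_k)g$. The
optimal lower frame bound is then $\nu(C_{g,\Gamma})^2$, and the optimal lower
Riesz bound is $\nu(C_{g,\Gamma}^*)^2$. By \eqref{eq_comm},
\begin{equation}\label{eq_cov}
\norm{C_{g,\Gamma}\pi(z)f}^2=\sum_{k\in I}|V_gf(\gamma_k-z)|^2.
\end{equation}
The next two lemmas are well known; see \cite[Chapter 12]{Gr} and \cite{CDH}.
We include their proofs.

\begin{lemma}\label{lem_bessel}
Let $g\in M^1(\rd)$ and $\rel(\Gamma)\le N$.
\begin{itemize}
\item[(a)] $\norm{C_{g,\Gamma}}\le K\sqrt N\,\norm{g}_{M^1}$, where $K$ depends
only on $d$.
\item[(b)] For each $f\in L^2(\rd)$,
\[
\sum_{k:\,|\gamma_k-z|\ge R}|V_gf(\gamma_k-z)|^2\longrightarrow0
\qquad\text{as }R\to\infty,
\]
uniformly in $z\in\rdd$ and in all $\Gamma$ with $\rel(\Gamma)\le N$.
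\end{itemize}
\end{lemma}

\begin{proof}
Expand both $f$ and $g$ in the shifts of $\varphi$. Since
$|V_\varphi\varphi(w)|=e^{-\pi|w|^2/2}$, we get
\[
|V_gf(w)|\le\iint|V_\varphi f(u)|\,|V_\varphi g(v)|\,
e^{-\pi|w+v-u|^2/2}\,du\,dv.
\]
Let $F(w):=\sup_{B_1(w)}|V_gf|$ and
$\Theta(w):=\sup_{B_1(w)}|V_\varphi\varphi|$. Then $\Theta\in L^1(\rdd)$ and
$F\le|V_\varphi f|*|V_\varphi g(-\,\cdot)|*\Theta$. Young's inequality and
\eqref{eq_moyal} give
$\norm{F}_{L^2}\le\norm{\Theta}_{L^1}\norm{g}_{M^1}\norm{f}$. Now
$|V_gf(\gamma_k-z)|\le F$ on $B_1(\gamma_k-z)$, and no point lies in more than
$N$ of these balls. Hence
\[
\sum_{k:\,|\gamma_k-z|\ge R}|V_gf(\gamma_k-z)|^2
\le\frac{N}{\vol B_1(0)}\int_{|w|\ge R-1}F(w)^2\,dw.
\]
Take $R=0$ and $z=0$ for (a), and let $R\to\infty$ for (b).
\end{proof}

\begin{lemma}\label{lem_sets}
Let $g\in M^1(\rd)$. If $\cG(g,\Lambda)$ is a frame or a Riesz sequence, then
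$\Lambda$ is relatively separated. If it is a frame, then there is $r>0$ such
that every ball of radius $r$ meets $\Lambda$.
\end{lemma}

\begin{proof}
In both cases $\norm{C_{g,\Lambda}}^2\le B$, so
$\sum_\lambda|V_gg(\lambda-z)|^2\le B\norm{g}^2$ for all $z$ by \eqref{eq_cov}.
Since $|V_gg|\ge\norm{g}^2/2$ near $0$, the number of points of $\Lambda$ in
balls of some fixed radius is bounded, and $\rel(\Lambda)<\infty$. For a frame
the same sum is at least $A\norm{g}^2$. By Lemma~\ref{lem_bessel}(b) there is
$r$ such that, for every $z$, the terms with $|\lambda-z|\ge r$ contribute less
than that.
\end{proof}

\section{Localization of lower bounds}\label{sec_loc}

The following proposition is the main step. Its point is that $E$ and $R$ do
not depend on $\Gamma$.

\begin{prop}\label{prop_loc}
Let $g\in M^1(\rd)$, $N\ge1$ and $0<\eps<1$. There are a finite-dimensional
subspace $E\subseteq L^2(\rd)$ and a radius $R>0$ with the following
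properties. Let $\rel(\Gamma)\le N$, $C:=C_{g,\Gamma}$ and $a\ge0$.
\begin{itemize}
\item[(a)] If $\norm{C\pi(z)h}\ge a\norm{h}$ for all $z\in\rdd$ and $h\in E$,
then $\nu(C)\ge(1-\eps)a-\eps$.
\item[(b)] If $\norm{C^*c}\ge a\norm{c}$ for all $z\in\rdd$ and all $c$
supported in $\{k:\gamma_k\in B_R(z)\}$, then $\nu(C^*)\ge(1-\eps)a-\eps$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\beta:=K\sqrt N\norm{g}_{M^1}$, so that $\norm{C}\le\beta$, and let
$\sigma:=\eps/(1+\beta)$. Define a strongly continuous family of unitary
operators on $\ell^2(I)$ by $(W(u)c)_k:=e^{-2\pi i[\gamma_k,u]}c_k$. We treat
both parts together by setting
\[
(H,T,U):=
\begin{cases}
(L^2(\rd),\,C,\,\pi)&\text{in case (a)},\\
(\ell^2(I),\,C^*,\,W)&\text{in case (b)}.
\end{cases}
\]
Throughout, $f$ is an arbitrary unit vector in $H$.

\Step{1}{Small shifts.}
By \eqref{eq_comm},
\[
\ip{\pi(u)h}{\pi(\gamma_k)g}
=e^{-2\pi i[\gamma_k,u]}\ip{h}{\pi(\gamma_k)\pi(u)^*g},\qquad h\in L^2(\rd).
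\]
Thus $C\pi(u)-W(u)C=W(u)\,C_{\pi(u)^*g-g,\,\Gamma}$, and
Lemma~\ref{lem_bessel}(a) gives
\[
\norm{C\pi(u)-W(u)C}\le K\sqrt N\,\norm{\pi(u)^*g-g}_{M^1}.
\]
The operator $C^*W(u)-\pi(u)C^*=\pi(u)\big(C\pi(u)-W(u)C\big)^*W(u)$ obeys the
same bound. By \eqref{eq_cont}, this bound is at most $\sigma$ on a
neighborhood of $u=0$ that does not depend on $\Gamma$. Fix
$\eta\in C_c(\rdd)$ supported there, with $\int|\eta|^2=1$. In both cases,
\begin{equation}\label{eq_shift}
\norm{TU(u)f}\le\norm{Tf}+\sigma,\qquad u\in\supp\eta.
\end{equation}

\Step{2}{Decomposition by Plancherel's theorem.}
Define
\[
f_z:=\int e^{2\pi i[z,u]}\,\eta(u)\,U(u)f\,du\ \in H,\qquad z\in\rdd.
\]
Up to a rotation of the variable, $z\mapsto f_z$ is the Fourier transform of
$u\mapsto\eta(u)U(u)f$, and $z\mapsto Tf_z$ is that of
$u\mapsto\eta(u)TU(u)f$. Plancherel's theorem, applied to the coordinates in an
orthonormal basis, and \eqref{eq_shift} yield
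\begin{equation}\label{eq_planch}
\begin{split}
\int\norm{f_z}^2\,dz&=1,\\
\int\norm{Tf_z}^2\,dz&=\int|\eta(u)|^2\,\norm{TU(u)f}^2\,du
\le(\norm{Tf}+\sigma)^2.
\end{split}
\end{equation}

\Step{3}{The piece $f_z$ is concentrated near $z$.}
We choose $E$ and $R$, independently of $\Gamma$ and $f$, and vectors
$\tilde f_z\in H$, measurable in $z$, such that
\begin{equation}\label{eq_trunc}
\norm{T\tilde f_z}\ge a\norm{\tilde f_z}\quad\text{for all }z,
\qquad\text{and}\qquad
\int\norm{f_z-\tilde f_z}^2\,dz\le\sigma^2.
\end{equation}

In case (a), \eqref{eq_comm} shows that $f_z=\pi(z)Q\pi(z)^*f$, where $Q$ is the
bounded operator $Qh:=\int\eta(u)\pi(u)h\,du$. Fix an orthonormal basis
$(e_j)_{j\ge1}$ of $L^2(\rd)$. By \eqref{eq_moyal},
\[
\int|\ip{f_z}{\pi(z)e_j}|^2\,dz=\int|\ip{f}{\pi(z)Q^*e_j}|^2\,dz
=\norm{Q^*e_j}^2.
\]
These numbers do not depend on $f$. Their sum is $1$ by \eqref{eq_planch},
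because $(\pi(z)e_j)_j$ is an orthonormal basis for each $z$. Choose $m\ge1$
with $\sum_{j>m}\norm{Q^*e_j}^2\le\sigma^2$, let
$E:=\operatorname{span}\{e_1,\dots,e_m\}$, and let $\tilde f_z$ be the
orthogonal projection of $f_z$ onto $\pi(z)E$. The integral in
\eqref{eq_trunc} equals $\sum_{j>m}\norm{Q^*e_j}^2$.

In case (b), the sequence $f_z$ has entries $f_z(k)=\psi(z-\gamma_k)f(k)$,
where the function $\psi(z):=\int e^{2\pi i[z,u]}\eta(u)\,du$ lies in
$L^2(\rdd)$. Choose $R$ with $\int_{|z|>R}|\psi|^2\le\sigma^2$. Let
$\tilde f_z(k):=f_z(k)$ if $\gamma_k\in B_R(z)$, and $\tilde f_z(k):=0$
otherwise. Since $\sum_k|f(k)|^2=1$, the integral in \eqref{eq_trunc} equals
$\int_{|z|>R}|\psi|^2$.

In either case, the first inequality in \eqref{eq_trunc} is the hypothesis.

\Step{4}{Conclusion.}
By \eqref{eq_planch}, \eqref{eq_trunc} and Minkowski's inequality,
\begin{align*}
(1-\sigma)a
&\le a\Big(\int\norm{\tilde f_z}^2\,dz\Big)^{1/2}
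\le\Big(\int\norm{T\tilde f_z}^2\,dz\Big)^{1/2}\\
&\le\Big(\int\norm{Tf_z}^2\,dz\Big)^{1/2}+\beta\sigma
\le\norm{Tf}+(1+\beta)\sigma.
\end{align*}
As $\sigma\le(1+\beta)\sigma=\eps$, this gives $\norm{Tf}\ge(1-\eps)a-\eps$.
\end{proof}

\section{Local geometry of Lipschitz deformations}\label{sec_geo}

From now on the maps $\tau_n$ satisfy (L1) and (L2), and $\Lambda_n$ denotes
the \emph{family} $(\tau_n\lambda)_{\lambda\in\Lambda}$. The first lemma
corresponds to \cite[Lemma 6.7]{GOR}. The proof of its part (b) is a shortened
form of the argument given there.

\begin{lemma}\label{lem_geo}
Let $\Lambda$ be relatively separated.
\begin{itemize}
\item[(a)] There is $N$ such that $\rel(\Lambda_n)\le N$ for all large $n$.
\item[(b)] If every ball of radius $r$ meets $\Lambda$, then, for all large
$n$, every ball of radius $3r$ contains a point of $\Lambda_n$.
\end{itemize}
\end{lemma}

\begin{proof}
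(a) Apply (L2) with $R=2$. For $n\ge n_0$ and every $z$, the set
$\{\lambda\in\Lambda:\tau_n\lambda\in B_1(z)\}$ has diameter at most $R'$. Its
cardinality is therefore bounded independently of $n$ and $z$.

(b) Let $n$ be so large that $\rel(\Lambda_n)\le N$ and $\delta_n(4r)\le r$.
Given $z$, we can then choose $\lambda\in\Lambda$ minimizing
$s:=|z-\tau_n\lambda|$. Suppose that $s>3r$. Put $e:=(z-\tau_n\lambda)/s$ and
pick $\mu\in\Lambda\cap B_r(\lambda+3re)$. Then $|\mu-\lambda|\le4r$, so
$\tau_n\mu$ is within distance $2r$ of $\tau_n\lambda+3re$. It follows that
$|z-\tau_n\mu|\le(s-3r)+2r<s$, contrary to the choice of $\lambda$.
\end{proof}

The second lemma says that each bounded portion of the deformed system is
close to a unitary image of the corresponding portion of the original one.

\begin{lemma}\label{lem_patch}
Let $\Lambda$ be relatively separated, $g\in L^2(\rd)$ and $\rho,\eps>0$. For
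all large $n$ the following holds. For every $\mu\in\Lambda$ there are numbers
$\theta_\lambda$ of modulus one such that, with $v:=\tau_n\mu-\mu$,
\[
\sum_{\lambda\in\Lambda\cap B_\rho(\mu)}
\norm{\pi(\tau_n\lambda)g-\theta_\lambda\pi(v)\pi(\lambda)g}^2\le\eps^2.
\]
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda\cap B_\rho(\mu)$ we have
$\tau_n\lambda=v+\lambda+u_\lambda$ with $|u_\lambda|\le\delta_n(\rho)$. By
\eqref{eq_comm},
$\pi(\tau_n\lambda)=\theta_\lambda\pi(v)\pi(\lambda)\pi(u_\lambda)$ with
$|\theta_\lambda|=1$. Each term of the sum is thus at most
$\sup_{|u|\le\delta_n(\rho)}\norm{\pi(u)g-g}^2$, which tends to $0$ by (L1).
The number of terms is bounded independently of $\mu$.
\end{proof}

\section{Deformation of frames and Riesz sequences}\label{sec_def}

Let $g\in M^1(\rd)$, and let $\cG(g,\Lambda)$ be a frame or a Riesz sequence.
Write $C:=C_{g,\Lambda}$ and $C_n:=C_{g,\Lambda_n}$. By Lemmas~\ref{lem_sets}
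and~\ref{lem_geo}(a), $\Lambda$ is relatively separated and, after discarding
finitely many $n$, we have $\rel(\Lambda_n)\le N$ for a fixed $N$. The operators
$C_n$ are then uniformly bounded by Lemma~\ref{lem_bessel}(a), so only the lower
bounds are at issue. We begin with frames.

\begin{theo}\label{th_frame}
If $\cG(g,\Lambda)$ is a frame, then $\liminf_n\nu(C_n)\ge\nu(C)$.
\end{theo}

\begin{proof}
Let $0<\eps<\min\{1,\nu(C)/2\}$. Take $E$ from Proposition~\ref{prop_loc} and
$r$ from Lemma~\ref{lem_sets}. If $e_1,\dots,e_m$ is an orthonormal basis of
$E$, then $|V_gh|^2\le\sum_{j\le m}|V_ge_j|^2$ for every unit vector $h\in E$.
Lemma~\ref{lem_bessel}(b) therefore provides $L>0$ such that
\begin{equation}\label{eq_tail}
\sum_{\lambda\in\Lambda\setminus B_L(w)}|V_gh(\lambda-w)|^2\le\eps^2,
\qquad w\in\rdd,\ h\in E,\ \norm{h}=1.
\end{equation}
Let $n$ be so large that Lemma~\ref{lem_geo}(b) applies, and
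Lemma~\ref{lem_patch} applies with $\rho=L+3r$.

Consider any $z\in\rdd$ and any unit vector $h\in E$. Choose $\mu\in\Lambda$
with $|z-\tau_n\mu|\le3r$, and put
\[
v:=\tau_n\mu-\mu,\qquad w:=z-v,\qquad J:=\Lambda\cap B_\rho(\mu).
\]
Then $|w-\mu|\le3r$, so $J$ contains $\Lambda\cap B_L(w)$. Moreover,
$|\ip{\pi(z)h}{\pi(v)\pi(\lambda)g}|=|V_gh(\lambda-w)|$. Using first
Lemma~\ref{lem_patch}, and then \eqref{eq_tail} and \eqref{eq_cov}, we obtain
\begin{align*}
\norm{C_n\pi(z)h}
&\ge\Big(\sum_{\lambda\in J}|\ip{\pi(z)h}{\pi(\tau_n\lambda)g}|^2\Big)^{1/2}
\ge\Big(\sum_{\lambda\in J}|V_gh(\lambda-w)|^2\Big)^{1/2}-\eps\\
&\ge\norm{C\pi(w)h}-2\eps\ \ge\ \nu(C)-2\eps.
\end{align*}
By Proposition~\ref{prop_loc}(a), $\nu(C_n)\ge(1-\eps)(\nu(C)-2\eps)-\eps$ for
all large $n$. Now let $\eps\to0$.
\end{proof}

For Riesz sequences there is no tail to estimate.

\begin{theo}\label{th_riesz}
If $\cG(g,\Lambda)$ is a Riesz sequence, then
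$\liminf_n\nu(C_n^*)\ge\nu(C^*)$.
\end{theo}

\begin{proof}
Let $0<\eps<\min\{1,\nu(C^*)\}$. Take $R$ from Proposition~\ref{prop_loc}, and
let $R'$ and $n_0$ correspond to $2R$ in (L2). Let $n\ge n_0$ be so large that
Lemma~\ref{lem_patch} applies with $\rho=R'$.

Consider any $z\in\rdd$ and any unit vector $c\in\ell^2(\Lambda)$ supported in
$\{\lambda:\tau_n\lambda\in B_R(z)\}$. Pick $\mu\in\supp c$. Then
$\supp c\subseteq B_{R'}(\mu)$ by (L2). Lemma~\ref{lem_patch} and the
Cauchy--Schwarz inequality give
\[
\norm{C_n^*c}
\ge\Big\|\pi(v)\sum_\lambda\theta_\lambda c_\lambda\pi(\lambda)g\Big\|-\eps
\ge\nu(C^*)-\eps.
\]
By Proposition~\ref{prop_loc}(b), $\nu(C_n^*)\ge(1-\eps)(\nu(C^*)-\eps)-\eps$
for all large $n$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
It remains to pass from the family $\Lambda_n$ to the set $\tau_n(\Lambda)$.
Removing repetitions does not increase upper bounds. In (a), each point is
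repeated at most $N$ times, so $\cG(g,\tau_n(\Lambda))$ has the lower frame
bound $\nu(C_n)^2/N$. This is positive for large $n$ by
Theorem~\ref{th_frame}. In (b), Theorem~\ref{th_riesz} gives $\nu(C_n^*)>0$ for
large $n$. This excludes repetitions, so the family and the set generate the
same Riesz sequence.
\end{proof}

\begin{rem}[Convergence of the lower bounds]\label{rem_bounds}
In Theorem~\ref{th_frame} one has in fact $\nu(C_n)\to\nu(C)$, and in
Theorem~\ref{th_riesz} one has $\nu(C_n^*)\to\nu(C^*)$. Translating $\Lambda_n$
changes neither lower norm, so we may assume that $\tau_n\mu=\mu$ for one fixed
$\mu\in\Lambda$. Then $\tau_n\lambda\to\lambda$ for all $\lambda$ by (L1).
Hence $C_n^*c\to C^*c$ for finitely supported $c$, and
$\limsup_n\nu(C_n^*)\le\nu(C^*)$.

Next, fix $f\in L^2(\rd)$ and $R>0$. By (L2), for large $n$ the indices with
$|\tau_n\lambda|\le R$ lie in a finite set independent of $n$, and on this set
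$V_gf(\tau_n\lambda)\to V_gf(\lambda)$. By Lemma~\ref{lem_bessel}(b), the
contribution of the other indices to $\norm{C_nf}^2$ tends to $0$ as
$R\to\infty$, uniformly in $n$. Thus $\limsup_n\norm{C_nf}\le\norm{Cf}$, and
$\limsup_n\nu(C_n)\le\nu(C)$. For frame bounds under dilations, this continuity
is due to Gr\"ochenig, Romero and Speckbacher \cite[Theorem 1.2]{GRS}.
\end{rem}

\end{document}
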